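\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Canceling effects in Hardy-Sobolev inequalities\\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hardy-Sobolev inequality weighted by a power of the distance from
the boundary of a domain fails for exactly one exponent. Cianchi and
Ioku, extending work of Castro, D\'avila and Wang, proved that
higher-order versions survive at this exponent. We give a short proof
of their theorem, for the full range of parameters. The cancellation
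is obtained from one integration by parts in a fixed direction,
followed by an average over all directions. The argument is carried
out in the domain itself, with no change of coordinates and no
partition of unity.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification:} 46E35, 26D10.}}

\section{Introduction and main results}

Hardy-Sobolev inequalities quantify the principle that, for a function
vanishing on the boundary of a domain, division by the distance from
the boundary costs one derivative. They are a basic tool in the theory
of weighted Sobolev spaces, for which we refer to \cite{K}. This note
concerns the borderline weight for which the principle fails at first
order, but holds at higher orders.

Throughout, $\Omega$ is a bounded open subset of $\mathbb R^n$,
$n\ge1$, with smooth boundary, and $d:\Omega\to(0,\infty)$ is a smooth
function equal to $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$.
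For $1\le p<\infty$, $\alpha\in\mathbb R$ and an integer $m\ge0$, the
spaces $L^p(\Omega,d^\alpha)$ and $W^{m,p}(\Omega,d^\alpha)$ are
defined by the norms
\[
\|u\|_{L^p(\Omega,d^\alpha)}=\Big(\int_\Omega|u|^pd^\alpha\,dx\Big)^{\frac1p},
\qquad
\|u\|_{W^{m,p}(\Omega,d^\alpha)}=\sum_{i=0}^m\|\nabla^iu\|_{L^p(\Omega,d^\alpha)}.
\]
Here $\nabla^iu$ collects the weak derivatives of $u$ of order $i$. We
write $W_0^{m,p}(\Omega,d^\alpha)$ for the closure of
$C_0^\infty(\Omega)$ in the second norm.

The classical first-order inequality is
\begin{equation}\label{classical}
\Big\|\frac ud\Big\|_{L^p(\Omega,d^\alpha)}\le C\|u\|_{W^{1,p}(\Omega,d^\alpha)}
\qquad\text{for }u\in W_0^{1,p}(\Omega,d^\alpha),
\end{equation}
and it is true if and only if $\alpha\ne p-1$. Accordingly, for
$u\in W_0^{2,p}(\Omega,d^{p-1})$, the two terms on the right-hand side
of
\[
\nabla\Big(\frac ud\Big)=\frac{\nabla u}{d}-\frac{u\nabla d}{d^2}
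\]
need not lie in $L^p(\Omega,d^{p-1})$. Their difference, however,
always does. For $p=1$, this cancellation and its higher-order
analogues were found by Castro and Wang \cite{CW} on an interval, and
by Castro, D\'avila and Wang \cite{CDW1,CDW2} in every dimension. (A
variant with a point singularity is studied in \cite{Ca}.) The general
result is due to Cianchi and Ioku \cite[Theorem 1.1]{CI}, and our aim
is to give it a simple proof.

\begin{theorem}[Cianchi and Ioku]\label{main}
Let $k,m$ be integers with $1\le k\le m-1$. Suppose that
$1\le p\le q<\infty$ and $r\in\mathbb R$ satisfy
\begin{equation}\label{range}
\frac1q\ge\frac{n-p(m-k)}{np},\qquad r\ge\frac{q(n-1)-p(n-q)}{p}.
\end{equation}
Then, with a constant $C$ independent of $u$,
\begin{equation}\label{mainineq}
\Big\|\frac{u}{d^{m-k}}\Big\|_{W^{k,q}(\Omega,d^r)}
\le C\|u\|_{W^{m,p}(\Omega,d^{p-1})}
\qquad\text{for all }u\in W_0^{m,p}(\Omega,d^{p-1}).
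\end{equation}
\end{theorem}

\begin{remark}\label{rem}
With $j=m-k$ and $\alpha=p-1$, conditions \eqref{range} read
\begin{equation}\label{range2}
\frac1q\ge\frac1p-\frac jn,\qquad \frac{r+n}{q}\ge\frac{\alpha+n}{p}.
\end{equation}
They are shown to be sharp in \cite[Section 3]{CI}. Our proof also
yields \eqref{mainineq} with $d^\alpha$ in place of $d^{p-1}$, for
$0\le k\le m-1$, whenever \eqref{range2} holds and
$\alpha\notin\{(k+1)p-1,\,(k+2)p-1,\dots,mp-1\}$.
\end{remark}

The only earlier proof of Theorem \ref{main} that we know of is the
one in \cite{CI}. It starts from a one-dimensional inequality based on
Taylor's formula, and passes to a half-space through a combinatorial
identity and linear changes of variables. Exponents $q>p$ are reached
by iterating a covering argument, with separate treatments of $p<n$
and $p\ge n$. The result is then transferred to $\Omega$ by flattening
the boundary and using a partition of unity. Finally, the derivatives
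of order less than $k$ are handled by a weighted embedding theorem of
Horiuchi \cite{Ho}.

We proceed differently, by dividing by one power of $d$ at a time and
differentiating the product $u=vd$ rather than the quotient $u/d$. If
$\xi$ is a unit vector and $w=\partial_\xi^kv$, then
\[
\partial_\xi^{k+1}(vd)=d\,\partial_\xi w+(k+1)\,w\,\partial_\xi d
+\text{terms of order less than $k$ in $v$}.
\]
The coefficient $k+1$ accounts for the whole cancellation: in the usual
integration by parts, it moves the forbidden exponent from $p-1$ to
$(k+1)p-1$. The resulting estimate for $|w|^p$ carries the factor
$(\partial_\xi d)^2$. Because of this factor it holds on all of
$\Omega$ for every $\xi$, tangent to the boundary or not, so no
localization is needed. Averaging in $\xi$ removes the degeneracy. This
is done in Section \ref{division}, which uses only calculus and
H\"older's inequality, and proves \eqref{classical} along the way.
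Section \ref{proof} adds two textbook facts, the Whitney decomposition
and the Sobolev inequality on a cube.

Several ingredients have precedents. Recovering mixed derivatives from
pure derivatives in oblique directions is the idea behind the
half-space estimates of \cite{CDW2} and \cite[Section 2]{CI}. An
iteration, based on a second-order inequality, is used for $p=1$ in
\cite{CDW2}. Unweighted $L^2$ estimates of any order for a single
division by $d$ appear in the work of Coutand and Shkoller \cite{CS}.
Proving Hardy inequalities by integrating a divergence is a classical
method, see e.g.\ \cite{Mi}, and Lemma \ref{whitney} is a standard
scaling argument of the kind used in \cite{Ho,CI}. Our contribution is
the global directional estimate \eqref{directional}, together with the
observation that its spherical average suffices for Theorem \ref{main}.

\section{Inequalities for division by $d$}\label{division}

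The following theorem is the core of the proof. We fix
$p\in[1,\infty)$ and abbreviate
\[
|v|_k=\sum_{i=0}^k|\nabla^iv|,\qquad
\|v\|_{k,\alpha}=\|v\|_{W^{k,p}(\Omega,d^\alpha)}.
\]
Thus $|v|_k$ is a function on $\Omega$. Both quantities are $0$ when
$k=-1$. The letters $C,c$ denote positive constants depending only on
$\Omega$, $d$, and the orders and exponents involved.

\begin{theorem}\label{onestep}
Let $k\ge0$ be an integer and let $\alpha\ne(k+1)p-1$. Then
\begin{equation}\label{onestepineq}
\|v\|_{k,\alpha}\le C\|vd\|_{k+1,\alpha}
\qquad\text{for all }v\in C_0^\infty(\Omega).
\end{equation}
\end{theorem}

Only two properties of $d$ are used in this section. First,
$d+|\nabla d|^2\ge c$ in $\Omega$, since $|\nabla d|=1$ near
$\partial\Omega$. Second, $d$ and each of its derivatives are bounded
in $\Omega$. By the Leibniz rule,
$\partial^\gamma(vd)-d\,\partial^\gamma v$ involves only derivatives of
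$v$ of order less than $|\gamma|$. Hence, for $k\ge0$,
\begin{equation}\label{leibniz}
d\,|v|_k\le C\big(|vd|_k+|v|_{k-1}\big)\qquad\text{in }\Omega.
\end{equation}
We first prove \eqref{onestepineq} up to a lower-order term.

\begin{lemma}\label{key}
Under the assumptions of Theorem \ref{onestep},
\begin{equation}\label{keyineq}
\|v\|_{k,\alpha}\le C\big(\|vd\|_{k+1,\alpha}+\|v\|_{k-1,\alpha}\big)
\qquad\text{for all }v\in C_0^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Put $R=|vd|_{k+1}+|v|_{k-1}$. Fix $\xi\in\mathbb S^{n-1}$, write
$\partial_\xi=\xi\cdot\nabla$, and set
\[
w=\partial_\xi^kv,\qquad E=d\,\partial_\xi w+(k+1)\,w\,\partial_\xi d.
\]
The function $E$ consists of the first two terms in the Leibniz
expansion of $\partial_\xi^{k+1}(vd)$, and the remaining terms are
bounded by $C|v|_{k-1}$. Together with \eqref{leibniz}, this gives
\begin{equation}\label{errors}
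|E|+d\,|\nabla^kv|\le CR.
\end{equation}
By the product rule and the definition of $E$, we have, a.e.\ in
$\Omega$,
\begin{align*}
\partial_\xi\big(|w|^p\,d^{\alpha+1}\,\partial_\xi d\big)
={}&\big(\alpha+1-(k+1)p\big)\,(\partial_\xi d)^2\,|w|^p\,d^\alpha\\
&+|w|^{p-1}\big(p\,\sgn(w)\,E\,\partial_\xi d+d\,|w|\,\partial_\xi^2d\big)\,d^\alpha .
\end{align*}
(If $p=1$, powers with exponent $p-1$ are read as $1$.) The left-hand
side is a derivative of a compactly supported Lipschitz function, so
its integral vanishes. Since $\alpha+1-(k+1)p\ne0$ and
$|w|\le C|\nabla^kv|$, we infer from \eqref{errors} that
\begin{equation}\label{directional}
\int_\Omega(\partial_\xi d)^2\,|\partial_\xi^kv|^p\,d^\alpha\,dx
\le C\int_\Omega|\nabla^kv|^{p-1}R\,d^\alpha\,dx,
\end{equation}
with $C$ independent of $\xi$.

Let $\sigma$ be the surface measure on $\mathbb S^{n-1}$ (the counting
measure if $n=1$). For $a\in\mathbb R^n$ and a homogeneous polynomial
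$P$ of degree $k$, whose vector of coefficients has length $|P|$, we
have
\begin{equation}\label{average}
\int_{\mathbb S^{n-1}}(a\cdot\xi)^2\,|P(\xi)|^p\,d\sigma(\xi)\ge c\,|a|^2|P|^p.
\end{equation}
Indeed, by homogeneity it suffices to consider the compact set of pairs
with $|a|=|P|=1$. On that set the integral is continuous, and it is
positive because $(a\cdot\xi)P(\xi)$ is a nonzero homogeneous
polynomial.

Integrate \eqref{directional} in $\xi$, and use \eqref{average} at each
$x\in\Omega$ with $a=\nabla d(x)$ and
$P(\xi)=\partial_\xi^kv(x)=\sum_{|\gamma|=k}\frac{k!}{\gamma!}\,\partial^\gamma v(x)\,\xi^\gamma$.
Adding the bound $d\,|\nabla^kv|^p\le C|\nabla^kv|^{p-1}R$, which
follows from \eqref{errors}, we obtain
\[
\int_\Omega\big(d+|\nabla d|^2\big)\,|\nabla^kv|^p\,d^\alpha\,dx
\le C\int_\Omega|\nabla^kv|^{p-1}R\,d^\alpha\,dx .
\]
As $d+|\nabla d|^2\ge c$, H\"older's inequality yields
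$\|\nabla^kv\|_{L^p(\Omega,d^\alpha)}\le C\|R\|_{L^p(\Omega,d^\alpha)}$,
and \eqref{keyineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onestep}]
We argue by induction on $k$, for all admissible $\alpha$ at once. For
$k=0$, the theorem is Lemma \ref{key}. On writing $v=u/d$ and
$\alpha=\beta+p$, this case becomes
\begin{equation}\label{hardy}
\|u\|_{0,\beta}\le C\|u\|_{1,\beta+p}
\qquad\text{for }u\in C_0^\infty(\Omega)\text{ and }\beta\ne-1.
\end{equation}
Let $k\ge1$, and choose $\beta\in[\alpha-p,\alpha]$ different from $-1$
and from $kp-1$. Then
\[
\|v\|_{k-1,\alpha}\le C\|v\|_{k-1,\beta}\le C\|vd\|_{k,\beta}
\le C\|vd\|_{k+1,\beta+p}\le C\|vd\|_{k+1,\alpha}.
\]
The first and last inequalities hold because $d$ is bounded. The second
is the induction hypothesis, and the third is \eqref{hardy} applied to
the derivatives of $vd$ of order at most $k$. Inserting this bound in
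\eqref{keyineq} gives \eqref{onestepineq}.
\end{proof}

\section{Proof of the main result}\label{proof}

The passage from $p$ to $q$ involves no cancellation, and works for
every $\alpha$.

\begin{lemma}\label{whitney}
Let $j\ge1$ be an integer, and let $1\le p\le q<\infty$ and
$\alpha,r\in\mathbb R$ satisfy \eqref{range2}. Then
\[
\|f\|_{L^q(\Omega,d^r)}\le C\sum_{i=0}^j\|d^i\,\nabla^if\|_{L^p(\Omega,d^\alpha)}
\qquad\text{for all }f\in C_0^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
By Whitney's theorem \cite[Chapter VI, Theorem 1]{St}, $\Omega$ is a
countable union of closed cubes $Q$ with disjoint interiors such that
$\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. If $Q$ has side $\ell$,
then $c\ell\le d\le C\ell$ on $Q$.

On the unit cube, the Sobolev embedding $W^{j,p}\subset L^q$ holds
whenever $1\le p\le q<\infty$ and $\frac1q\ge\frac1p-\frac jn$
\cite[Theorem 4.12]{AF}. Rescaled to $Q$, it reads
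\[
\ell^{-\frac nq}\|f\|_{L^q(Q)}\le C\,\ell^{-\frac np}\sum_{i=0}^j\ell^i\,\|\nabla^if\|_{L^p(Q)}.
\]
Put $g=\sum_{i=0}^jd^i\,|\nabla^if|$. Since $\ell\le\diam\Omega$, the
second condition in \eqref{range2} gives
\[
\|f\|_{L^q(Q,d^r)}\le C\,\ell^{\frac{r+n}q-\frac{\alpha+n}p}\,\|g\|_{L^p(Q,d^\alpha)}
\le C\|g\|_{L^p(Q,d^\alpha)}.
\]
Now sum over the cubes, using
$\big(\sum a_Q^q\big)^{1/q}\le\big(\sum a_Q^p\big)^{1/p}$ for
$a_Q\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $j=m-k$ and $\alpha=p-1$, so that \eqref{range2} holds. For all
integers $i,h\ge0$ and all $v\in C_0^\infty(\Omega)$,
\begin{equation}\label{iterated}
d^i\,|v|_{h+i}\le C\sum_{l=0}^i|vd^l|_{h+l}\qquad\text{in }\Omega.
\end{equation}
This is trivial for $i=0$. It follows in general by induction on $i$,
since \eqref{leibniz} gives
$d^{i+1}|v|_{h+i+1}\le C\big(d^i\,|vd|_{(h+1)+i}+d^i\,|v|_{h+i}\big)$.

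Let $u\in C_0^\infty(\Omega)$ and $v=u/d^j$. Apply Lemma \ref{whitney}
to each derivative of $v$ of order at most $k$, and then
\eqref{iterated} with $h=k$, to get
\begin{equation}\label{reduction}
\|v\|_{W^{k,q}(\Omega,d^r)}
\le C\sum_{i=0}^j\big\|d^i\,|v|_{k+i}\big\|_{L^p(\Omega,d^\alpha)}
\le C\sum_{l=0}^j\|vd^l\|_{k+l,\alpha}.
\end{equation}
Because $k\ge1$, we have $\alpha\ne(k+l+1)p-1$ for $l=0,\dots,j-1$.
Theorem \ref{onestep} can therefore be applied $j$ times:
\[
\|v\|_{k,\alpha}\le C\|vd\|_{k+1,\alpha}\le\dots\le C\|vd^j\|_{k+j,\alpha}
=C\|u\|_{m,\alpha}.
\]
This chain bounds every term of the last sum in \eqref{reduction}, and
proves \eqref{mainineq} for $u\in C_0^\infty(\Omega)$.

A general $u\in W_0^{m,p}(\Omega,d^{p-1})$ is the limit in norm of a
sequence in $C_0^\infty(\Omega)$. Along a subsequence, the derivatives
up to order $m$ converge a.e., and \eqref{mainineq} follows for $u$ by
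Fatou's lemma.
\end{proof}

We close with a complement, not needed above: the exponent excluded by
the integration by parts is a true exception.

\begin{proposition}
If $k\ge0$ and $\alpha=(k+1)p-1$, then \eqref{onestepineq} is false.
\end{proposition}

\begin{proof}
Take a smooth function $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$
on $[2,\infty)$, and let $u_\lambda=\eta(\lambda d)\in C_0^\infty(\Omega)$
for $\lambda\ge1$. The derivatives of $u_\lambda$ of orders
$1,\dots,k+1$ are bounded by $C\lambda^{k+1}$. They vanish outside the
set $\{1\le\lambda d\le2\}$, which has measure at most $C/\lambda$, and
on which $d^\alpha\le C\lambda^{1-(k+1)p}$. Since also $\alpha\ge0$, the
norms $\|u_\lambda\|_{k+1,\alpha}$ are bounded in $\lambda$.

If \eqref{onestepineq} held, then taking $v=u_\lambda/d$ and letting
$\lambda\to\infty$ would give $\nabla^k(1/d)\in L^p(\Omega,d^\alpha)$,
by Fatou's lemma. However, differentiation along the normal lines shows
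that $|\nabla^k(1/d)|^p\,d^\alpha\ge c/d$ near $\partial\Omega$, and
$1/d$ is not integrable there.
\end{proof}

\begin{thebibliography}{CDW2}

\bibitem[AF]{AF} R.A. Adams \& J.J.F. Fournier, \emph{Sobolev spaces},
second edition, Academic Press, Amsterdam, 2003.

\bibitem[Ca]{Ca} H. Castro, A critical Hardy-Rellich inequality,
arXiv:2511.16537.

\bibitem[CDW1]{CDW1} H. Castro, J. D\'avila \& H. Wang, A Hardy type
inequality for $W^{2,1}_0(\Omega)$ functions, \emph{C. R. Math. Acad.
Sci. Paris} \textbf{349} (2011), 765--767.

\bibitem[CDW2]{CDW2} H. Castro, J. D\'avila \& H. Wang, A Hardy type
inequality for $W^{m,1}_0(\Omega)$ functions, \emph{J. Eur. Math. Soc.}
\textbf{15} (2013), 145--155.

\bibitem[CW]{CW} H. Castro \& H. Wang, A Hardy type inequality for
$W^{m,1}(0,1)$ functions, \emph{Calc. Var. Partial Differential
Equations} \textbf{39} (2010), 525--531.

\bibitem[CI]{CI} A. Cianchi \& N. Ioku, Canceling effects in
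higher-order Hardy-Sobolev inequalities, \emph{Calc. Var. Partial
Differential Equations} \textbf{56} (2017); arXiv:1607.07122.

\bibitem[CS]{CS} D. Coutand \& S. Shkoller, Well-posedness in smooth
function spaces for moving-boundary 1-D compressible Euler equations in
physical vacuum, \emph{Comm. Pure Appl. Math.} \textbf{64} (2011),
328--366.

\bibitem[Ho]{Ho} T. Horiuchi, The imbedding theorems for weighted
Sobolev spaces, \emph{J. Math. Kyoto Univ.} \textbf{29} (1989),
365--403.

\bibitem[Ku]{K} A. Kufner, \emph{Weighted Sobolev spaces}, Teubner,
Leipzig, 1980.

\bibitem[Mi]{Mi} E. Mitidieri, A simple approach to Hardy inequalities,
\emph{Math. Notes} \textbf{67} (2000), 479--486.

\bibitem[St]{St} E.M. Stein, \emph{Singular integrals and
differentiability properties of functions}, Princeton University Press,
Princeton, 1970.

\end{thebibliography}

\end{document}
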